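\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:order}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ball}[1]{\mathbf{B}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tocorr}{\twoheadrightarrow}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Lipschitz Klee-And\^o Theorems]{Lipschitz Klee-And\^o Theorems characterize $\ell^1$ and Hilbert space}
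\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Strong Klee-And\^o Theorems, if a Banach space is a sum of closed cones, then its vectors can be split along these cones continuously. Messerschmidt asked whether they can be split in a Lipschitz manner. We determine the spaces in which this is so.

For a separable infinite-dimensional Banach space $X$, the Klee-And\^o Theorems for finitely many cones hold with Lipschitz maps, uniformly in the cones, if and only if $X$ is isomorphic to $\ell^1$ or $\ell^2$. The same two spaces are the only ones on which every closed convex process has a Lipschitz selection.

For a single generating cone, with Lipschitz constant proportional to the generating constant, we show that the property characterizes Hilbert space among all spaces of non-trivial type, and characterizes $\ell^1$ and $\ell^2$ among separable Banach lattices. The main step derives type $2$ from Lipschitz decompositions by means of Talagrand's Majorizing Measure Theorem.
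\end{abstract}

\subjclass[2010]{46B20, 46B40 (primary), and 46C15, 54C65 (secondary)}
\maketitle

\section{Introduction}

Fix a real Banach space $X$, closed cones $C_1,\dots,C_m\subseteq X$ and a number $\alpha>0$. Following the terminology of \cite{M1}, we consider two ways in which the cones may fill out $X$.
\begin{enumerate}
\item \textbf{\emph{$\alpha$-conormality:}} Each $x\in X$ is a sum $\sum_i c_i$ with $c_i\in C_i$ and $\sum_i\norm{c_i}\le\alpha\norm x$.\medskip
\item \textbf{\emph{$\alpha$-coadditivity:}} For all $\xi_1,\dots,\xi_m\in X$, the set $\bigcap_i(\xi_i+C_i)$ has an element of norm at most $\alpha\max_i\norm{\xi_i}$.
\end{enumerate}
A \emph{decomposition} is a family of maps $\delta_i:X\to C_i$ with $x=\sum_i\delta_i(x)$. An \emph{upper bound map} is a map $\upsilon:X^m\to X$ with $\upsilon(\xi)\in\bigcap_i(\xi_i+C_i)$. A single cone $C$ is \emph{$\alpha$-generating} if the pair $(C,-C)$ is $\alpha$-conormal, and a decomposition for this pair is written $x=x^+-x^-$.

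\begin{example}
The positive cone of a Banach lattice is $2$-generating, and the lattice operations provide a $1$-Lipschitz decomposition.
\end{example}

\begin{example}\label{ex:GK}
Let $Q:\ell^1\to\ell^2$ be a quotient map. The graph of $Q$ and the subspace $\ell^1\oplus\{0\}$ form a conormal pair in $\ell^1\oplus\ell^2$. A Lipschitz decomposition would give $Q$ a Lipschitz right inverse, and hence a linear one by a theorem of Godefroy and Kalton \cite{GK}. So there is none.
\end{example}

The theorem of Klee and And\^o \cite{Klee,Ando} states that a closed generating cone is $\alpha$-generating for some $\alpha$. De Jeu and Messerschmidt \cite{dJM} obtained continuous, positively homogeneous decompositions for conormal collections. Messerschmidt \cite{M1} did the same for upper bound maps, using an Open Mapping Theorem for cone-valued correspondences. He asked whether these maps can be chosen Lipschitz \cite[Problem~1.5]{M1}, and conjectured that this fails for some generating cone \cite[Conjecture~1.6]{M1}. They can be chosen pointwise Lipschitz on a dense set \cite{M2}, and the survey \cite{M3} relates the problem to the non-linear geometry of Banach spaces.

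The continuous theorems hold in every Banach space. Example~\ref{ex:GK} shows that a Lipschitz theorem must depend on the space, so a full answer to the problem is an answer to the following.

\begin{question}
In which Banach spaces do the Strong Klee-And\^o Theorems hold with Lipschitz maps?
\end{question}

Our main result is that there are just two separable infinite-dimensional ones. Below, a \emph{closed convex process} is a correspondence with non-empty values whose graph is a closed cone. Statement (3) is thus the Lipschitz form of the Open Mapping Theorems of \cite{dJM,M1}.

\begin{thmA}[Lipschitz Klee-And\^o Theorem]
For a separable infinite-dimensional Banach space $X$, the following are equivalent:
\begin{enumerate}
\item For all $m$ and $\alpha$ there is an $L$ such that every $\alpha$-conormal $m$-tuple of closed cones in $X$ has an $L$-Lipschitz decomposition.
\item For all $m$ and $\alpha$ there is an $L$ such that every $\alpha$-coadditive $m$-tuple of closed cones in $X$ has an $L$-Lipschitz upper bound map.
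\item Every closed convex process $X\tocorr X$ has a Lipschitz selection.
\item Every pair of closed cones in $X\oplus X$ with sum $X\oplus X$ has a Lipschitz decomposition.
\item $X$ is isomorphic to $\ell^1$ or to $\ell^2$.
\end{enumerate}
\end{thmA}

For ordered spaces we consider the following property of $X$.
\begin{itemize}
\item[(Ord)] There is an $L$ such that, for all $\alpha$, every closed proper $\alpha$-generating cone in $X$ has an $L\alpha$-Lipschitz decomposition.
\end{itemize}
The linear dependence on $\alpha$ is the natural one. If every closed generating cone in every Banach space had a Lipschitz decomposition, then every Banach space would satisfy (Ord); see Corollary~\ref{cor:conj}.

\begin{thmB}[Lipschitz Klee-And\^o Theorem for one cone]
Let $X$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item If $X$ has non-trivial type, then $X$ satisfies \textup{(Ord)} if and only if it is isomorphic to a Hilbert space.
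\item If $X$ has trivial type and satisfies \textup{(Ord)}, then every operator from $X$ to a Hilbert space is absolutely summing.
\item If $X$ is isomorphic to a separable Banach lattice, then $X$ satisfies \textup{(Ord)} if and only if it is isomorphic to $\ell^1$ or to $\ell^2$.
\end{enumerate}
\end{thmB}

That $\ell^1$ and $\ell^2$ have these properties takes about a page, and we include the proof to make the equivalences self-contained. The substance of the paper is that no other space does.

The theorems are in the tradition of the Complemented Subspace Theorem of Lindenstrauss and Tzafriri \cite{LT71}; see \cite{CK} for another recent Lipschitz characterization of Hilbert space. The closest earlier result known to us is linear. Castillo and Plichko \cite{CP} consider spaces $X$ such that operators from finite-dimensional subspaces of $X$ into $X$ extend to $X$ with a uniform bound. They prove that such a space is either an $\mathcal L_\infty$-space or is near-Hilbert, that is, has type $p$ for all $p<2$ and cotype $q$ for all $q>2$. This is, roughly, the dual of our situation when all cones are subspaces, and Proposition~\ref{prop:trivial}(1) is a counterpart of their first alternative. Their second alternative leaves room for spaces such as the $2$-convexified Tsirelson space (cf.~\cite{CFM}).

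To reach Hilbert space itself we use cones that are far from being subspaces, namely those generated by graphs of bounded, possibly discontinuous, maps. The difficulty is that the failure of type $2$ may be spread over arbitrarily many scales of dimension and be invisible on each of them. Talagrand's theorem lets us treat all scales with a single cone.

We do not know whether the lattice hypothesis in Theorem~\ref{thm:order}(3) is needed.

\begin{problem}
Is every separable space of trivial type that satisfies \textup{(Ord)} isomorphic to $\ell^1$?
\end{problem}

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and lists the results we use. Section~\ref{sec:positive} constructs selections over $\ell^1$ and Hilbert space. Section~\ref{sec:lifts} reduces our hypotheses to a statement about finite-dimensional convex hulls. This statement is analyzed for spaces of non-trivial type in Section~\ref{sec:type} and for the remaining spaces in Section~\ref{sec:trivial}. The two theorems are deduced in Section~\ref{sec:main}.

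\section{Preliminary definitions and notation}\label{sec:prelim}

Scalars are real. A \emph{cone} is a non-empty set closed under addition and under multiplication by non-negative scalars. It is \emph{proper} if it contains no line. We write $\ball X$ for the closed unit ball of $X$, $|\cdot|$ for Euclidean norms, and $\norm\cdot_\HS$ for the Hilbert-Schmidt norm. The annihilator of $F\subseteq X$ in $X^*$ is $F^\perp$. The letter $\gamma$ denotes a standard Gaussian vector in $\R^n$.

A closed convex process $\Phi:X\tocorr Y$ is \emph{$\alpha$-bounded} if $\Phi(x)$ meets $\alpha\norm x\ball Y$ for every $x$. Every closed convex process between Banach spaces is $\alpha$-bounded for some $\alpha$. To see this, apply \cite[Theorem~4.5]{M1} to the projection of its graph onto $X$.

A space has \emph{type $p$} with constant $\tau$ if $\E\norm{\sum_i\pm x_i}\le\tau(\sum_i\norm{x_i}^p)^{1/p}$ for independent random signs. Gaussian coefficients, or second moments, give the same notion. A space has \emph{non-trivial type} if it has type $p$ for some $p>1$. We use the following facts, due to Pisier \cite{P82} and to Figiel and Tomczak-Jaegermann \cite{FT}; see also \cite{DJT,P89}.
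\begin{itemize}
\item[(T1)] $X$ has non-trivial type if and only if $X^*$ has. A space of trivial type contains a $2$-isomorphic copy of each $\ell^1_n$, and so does each of its finite-codimensional subspaces.
\item[(T2)] If $X$ has non-trivial type, then the projections $g\mapsto\sum_{i\le n}\gamma_i\E(\gamma_ig)$ are bounded on $L^2(X)$, uniformly in $n$.
\item[(T3)] If $X$ has non-trivial type, then there is a $c$ such that every infinite-dimensional subspace of $X$ contains, for each $n$, a $2$-isomorphic copy of $\ell^2_n$ that is $c$-complemented in $X$.
\end{itemize}
By Kwapie\'n's Theorem \cite{Kw}, $X$ is isomorphic to a Hilbert space if both $X$ and $X^*$ have type $2$. We also use Dvoretzky's Theorem, Grothendieck's Inequality (with constant $K_G$) and the Principle of Local Reflexivity, all of which are in \cite{DJT}. The Gaussian Poincar\'e Inequality states that $\E|F(\gamma)-\E F(\gamma)|^2\le\E\norm{F'(\gamma)}_\HS^2$ for Lipschitz maps $F:\R^n\to\R^N$.

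\begin{thm}[Majorizing Measure Theorem \cite{T87,T05}]\label{thm:MM}
There is a universal $K_0$ with the following property. Let $T\subseteq\R^n$ be compact, with $0\in T$ and $\E\sup_{t\in T}\ip t\gamma\le1$. Then there are sets $0\in N_r\subseteq T$ $(r\ge0)$ of cardinality at most $2^{2^r}$ such that
\[
\sum_{r\ge0}2^{r/2}\dist(t,N_r)\le K_0\qquad(t\in T).
\]
\end{thm}

The usual statement does not require $0\in N_r$. Adjoining $0$ and shifting the index by one changes only the constant.

\section{Lipschitz selections over $\ell^1$ and Hilbert space}\label{sec:positive}

In the next proof, the reduction to weighted quadratic inequalities follows Ball's approach to Lipschitz extension \cite{Ball}.

\begin{prop}\label{prop:positive}
Let $\Phi:X\tocorr Y$ be an $\alpha$-bounded closed convex process between Banach spaces. If $X=\ell^1$, or if $X$ and $Y$ are Hilbert spaces, then $\Phi$ has a positively homogeneous $\alpha$-Lipschitz selection.
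\end{prop}

\begin{proof}
If $X=\ell^1$, choose $y_i^\pm\in\Phi(\pm e_i)\cap\alpha\ball Y$ and take $x\mapsto\sum_i(x_i^+y_i^++x_i^-y_i^-)$.

Let $X$ and $Y$ be Hilbert spaces, let $x_1,\dots,x_n\in X$, and put $x_0=0$ and $y_0=0$. Given weights $w_{ij}>0$ for $0\le i<j\le n$, let $\Delta$ be the symmetric $n\times n$ matrix of the quadratic form $\sum_{i<j}w_{ij}(a_i-a_j)^2$, where $a_0=0$. It is positive definite and has negative off-diagonal entries. Hence $e^{-t\Delta}$ has non-negative entries for $t>0$, and so does $\Delta^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t\Delta}\,dt$. Let matrices act on $n$-tuples of vectors. Put $z=\Delta^{1/2}x$, choose $v_i\in\Phi(z_i)$ with $\norm{v_i}\le\alpha\norm{z_i}$, and put $y=\Delta^{-1/2}v$. Each $(x_i,y_i)$ is a non-negative combination of the $(z_k,v_k)$, so $y_i\in\Phi(x_i)$. Moreover,
\begin{equation}\label{eq:energy}
\sum_{i<j}w_{ij}\norm{y_i-y_j}^2=\sum_k\norm{v_k}^2\le\alpha^2\sum_k\norm{z_k}^2=\alpha^2\sum_{i<j}w_{ij}\norm{x_i-x_j}^2.
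\end{equation}

Consider the arrays $(c_{ij})$ for which there are $y_i\in\Phi(x_i)$, with $y_0=0$, such that $c_{ij}\ge\norm{y_i-y_j}^2-\alpha^2\norm{x_i-x_j}^2$ for all $i<j$. They form a convex set that is bounded below, and that is closed by weak compactness. If it missed $0$, it could be strictly separated from $0$ by non-negative weights, and then also by positive weights. This contradicts \eqref{eq:energy}. So $\Phi$ has an $\alpha$-Lipschitz selection on $\{x_0,\dots,x_n\}$ that vanishes at $0$.

By Tychonoff's Theorem, the $\alpha$-Lipschitz selections on $X$ that vanish at $0$ form a non-empty convex set, compact for pointwise weak convergence. The commuting affine maps $\sigma\mapsto\lambda^{-1}\sigma(\lambda\,\cdot)$, $\lambda>0$, have a common fixed point in it by the Markov-Kakutani Theorem.
\end{proof}

\section{Cones generated by graphs of bounded maps}\label{sec:lifts}

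In this section we extract a common consequence from (Ord) and the following two properties of $X$.
\begin{itemize}
\item[(Pair)] For each $\alpha$ there is an $L$ such that every $\alpha$-conormal pair of closed cones in $X$ has an $L$-Lipschitz decomposition.
\item[(Proc)] Every closed convex process $X\tocorr X$ has a Lipschitz selection.
\end{itemize}

\begin{defn}
Let $Y$ and $Z$ be finite-dimensional normed spaces, and let $\varphi:X\to Z$ be a linear contraction. A \emph{test map} is any map $s:\ball Z\to\ball Y$ with $s(0)=0$. We write $K_s\subseteq Z\times Y$ for the closed convex hull of its graph. An \emph{$L$-lift} of $s$ is an $L$-Lipschitz map $u:X\to Y$ such that
\[
(\varphi x,u(x))\in L\norm xK_s\qquad(x\in X).
\]
The pair $(\varphi,Y)$ is \emph{$L$-good} if every test map has an $L$-lift. It is \emph{evenly $L$-good} if every even test map has one.
\end{defn}

Since $0\in K_s$, an $L$-lift is an $L'$-lift for all $L'\ge L$. Both kinds of goodness persist when $Y$ is replaced by a subspace. They persist with constant $2L$ when $Y$ is replaced by a $2$-isomorphic space. They also persist when $\varphi$ is replaced by $S\varphi$ for a contraction $S$, as one sees by lifting $s\circ S$.

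For a finite-dimensional $U\subseteq X^*$, let $\varphi_U:X\to U^*$ be the canonical quotient map. Call $U,W\subseteq X^*$ \emph{separated} if $\max\{\norm f,\norm g\}\le3\norm{f+g}$ for all $f\in U$ and $g\in W$. If $F\subseteq\ball X$ is a finite set with $\norm f\le2\max_F|f|$ for all $f\in U$, then $U$ is separated from every subspace of $F^\perp$. Such a set $F$ exists for every finite-dimensional $U$.

\begin{lem}\label{lem:reduce}
Let $X$ be infinite-dimensional and satisfy \textup{(Pair)} or \textup{(Proc)}. Then there are $L$ and a finite set $F_0\subseteq X$ such that $(\varphi_U,W^*)$ is $L$-good whenever $U\subseteq X^*$ and $W\subseteq F_0^\perp$ are separated finite-dimensional subspaces. If $X$ satisfies \textup{(Ord)}, the same holds with ``evenly $L$-good''.
\end{lem}

\begin{proof}
Products carry the maximum norm. For a test map $s$, the set
\[
\Gamma_s:=\{(z,y,\tau):\tau\ge0,\ (z,y)\in\tau K_s\}
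\]
is a closed cone. To \emph{rescale} a Lipschitz map $F$ with values in a finite-dimensional space will mean to replace it by the pointwise limit of $k^{-1}F(k\,\cdot)$ along a free ultrafilter. The new map vanishes at $0$, has no larger Lipschitz constant, and still satisfies any closed, positively homogeneous constraint on the graph. In particular, if $(u,\tau)$ is $L$-Lipschitz and $(\varphi x,u(x),\tau(x))\in\Gamma_s$ for all $x$, then rescaling produces an $L$-lift of $s$.

Let $U$ and $W$ be separated, and let $s:\ball{U^*}\to\ball{W^*}$ be a test map. Choose unit vectors $e,e'\in X^*$ such that $\R e$ is separated from $U+W$ and $\R e'$ is separated from $U+W+\R e$. Consider the contraction
\[
R:=(\varphi_U,\varphi_W,e,e'):X\to U^*\times W^*\times\R\times\R .
\]
Its adjoint is bounded below by $1/66$, so $R(70\ball X)$ contains the unit ball.

Assume (Pair), and put
\[
C_1:=\{x:(\varphi_Ux,\varphi_Wx,e(x))\in\Gamma_s\},\qquad C_2:=\ker\varphi_U.
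\]
If $\norm x=1$, there is $c\in70\ball X$ with $Rc=(\varphi_Ux,s(\varphi_Ux),1,0)$. Then $c\in C_1$ and $x-c\in C_2$, so the pair is $141$-conormal. It therefore has an $L$-Lipschitz decomposition $(\delta_1,\delta_2)$, with $L$ depending only on $X$. Since $\varphi_U\delta_1=\varphi_U$, the map $(\varphi_W\delta_1,e\delta_1)$ yields an $L$-lift.

Assume (Ord) with constant $L_0$, and let $s$ be even. For $a\ge1$, let $C_a$ consist of all $x$ with
\[
\norm x\le141e'(x)\qquad\text{and}\qquad\dist\big((a\varphi_Ux,\varphi_Wx,e(x)),\Gamma_s\big)\le e'(x)/a.
\]
This is a closed proper cone. If $\norm x=1$, choose $c\in140a\ball X$ such that $Rc=(0,as(\varphi_Ux),a,2a)$. Since $(\pm a\varphi_Ux,as(\varphi_Ux),a)\in\Gamma_s$ and $e'(c\pm x)\ge a$, both vectors $c\pm x$ lie in $C_a$. So $C_a$ is $141a$-generating and has a $141L_0a$-Lipschitz decomposition $x\mapsto x^\pm$.

Rescale the maps $x\mapsto R(x^\pm)$, and call their first three coordinates $z^\pm,y^\pm,\tau^\pm$. Then
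\[
z^+-z^-=\varphi_Ux,\qquad\dist\big((az^\pm,y^\pm,\tau^\pm),\Gamma_s\big)\le141L_0\norm x .
\]
The cone $\Gamma_s$ is invariant under a change of sign in the first coordinate. Hence the $282L_0$-Lipschitz map $(u_a,\tau_a):=a^{-1}(y^++y^-,\tau^++\tau^-)$ satisfies
\[
\dist\big((\varphi_Ux,u_a(x),\tau_a(x)),\Gamma_s\big)\le282L_0\norm x/a .
\]
A pointwise cluster point as $a\to\infty$ yields a $282L_0$-lift.

Finally, assume (Proc), and suppose that the conclusion fails for all $L$ and $F_0$. Fix unit vectors $x_0\in X$ and $e\in X^*$ with $e(x_0)=1$, and put $E_0:=\R x_0$. We inductively choose $U_k$, $W_k$, test maps $s_k$ for $(\varphi_{U_k},W_k^*)$ with no $4^k$-lift, and finite-dimensional subspaces $E_k\subseteq X$. First choose $U_k,W_k,s_k$ so that $W_k$ annihilates $E_0,\dots,E_{k-1}$ and is separated from $M_k:=\R e+W_1+\dots+W_{k-1}$. Since $\dist(g,M_k)\ge\norm g/3$ for $g\in W_k$, there is a finite-dimensional $E_k$, annihilated by $M_k$, such that $\norm{g|_{E_k}}\ge\norm g/4$ for $g\in W_k$. Equivalently, $\varphi_{W_k}(4\ball{E_k})\supseteq\ball{W_k^*}$. Define
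\[
\Phi(x):=\{y\in X:(\varphi_{U_k}x,2^k\varphi_{W_k}y,e(y))\in\Gamma_{s_k}\text{ for all }k\ge1\}.
\]
Its graph is a closed cone. If $\norm x\le1$, choose $y_k\in4\ball{E_k}$ with $\varphi_{W_k}y_k=s_k(\varphi_{U_k}x)$. Then $x_0+\sum_k2^{-k}y_k\in\Phi(x)$, so $\Phi$ is a closed convex process. An $L$-Lipschitz selection of $\Phi$ yields a $2^kL$-lift of every $s_k$, which is impossible once $2^k\ge L$.
\end{proof}

\begin{cor}\label{cor:good}
Let $X$ be infinite-dimensional and satisfy \textup{(Pair)}, \textup{(Proc)} or \textup{(Ord)}. Then there are $L\ge1$ and a finite set $F_0\subseteq X$ with the following properties. Here $\varphi$ is any contraction from $X$ to a finite-dimensional space, and $H$ is any finite-dimensional Hilbert space.
\begin{enumerate}
\item $(\varphi,H)$ is evenly $L$-good.
\item If $X$ has non-trivial type, then $(\mathrm{id}_H,W^*)$ is evenly $L$-good for all finite-dimensional $W\subseteq F_0^\perp$.
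\item If $X$ has trivial type, then $(\varphi,Y)$ is evenly $L$-good for all finite-dimensional $Y$. Under \textup{(Pair)} or \textup{(Proc)} it is $L$-good.
\end{enumerate}
\end{cor}

\begin{proof}
If $U$ is the range of $\varphi^*$, then $\varphi=S\varphi_U$ for a contraction $S$. Lemma~\ref{lem:reduce} applies to $U$ and every finite-dimensional $W$ in some finite-codimensional subspace of $X^*$. For (1), take $W$ to be $2$-isomorphic to $H$ by Dvoretzky's Theorem. For (3), take $W$ to be $2$-isomorphic to $\ell^1_N$ by (T1), and note that $Y$ embeds $2$-isomorphically into $\ell^\infty_N$ for large $N$.

For (2), use (T3) to find $U\subseteq X^*$ that is separated from $W$, is $2$-isomorphic to $H$, and is $c$-complemented. The adjoint of the projection, followed by local reflexivity, gives a right inverse of $\varphi_U$ of norm at most $2c$. So there are a contraction $S:U^*\to H$ and an operator $J:H\to X$ with $S\varphi_UJ=\mathrm{id}_H$ and $\norm J\le4c$. Compose the lifts for $(S\varphi_U,W^*)$ with $J$.
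\end{proof}

\section{Spaces of non-trivial type}\label{sec:type}

We now show that, in the presence of non-trivial type, statements (1) and (2) of Corollary~\ref{cor:good} give type $2$ to $X$ and $X^*$ respectively. Both proofs start from the following standard use of (T2), which goes back to \cite{FT}.

\begin{lem}\label{lem:gauss}
Let $E$ be a Banach space of non-trivial type. There is a $\kappa>0$ with the following property. If a subspace $E_0\subseteq E$ does not have type $2$ and $\eps>0$, then there are $n$ and operators $A:\R^n\to E_0$ and $V:E\to\R^n$ such that:
\begin{enumerate}
\item $\E\norm{A\gamma}^2=1$, and $\norm{SA}_\HS\le\eps\norm S$ for every operator $S$ from $A(\R^n)$ to a Hilbert space.
\item $\E\sup_{x\in\ball E}\ip{Vx}\gamma\le1$.
\item $D:=VA$ is diagonal, with entries $2\eps\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, and $\sum_i\lambda_i\ge\kappa$.
\end{enumerate}
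\end{lem}

\begin{proof}
Choose $A$ with $\E\norm{A\gamma}^2=1$ and $\sum_i\norm{Ae_i}^2\le\eps^2$. Then (1) holds. Choose $g$ in the unit ball of $L^2(E^*)$ with $\E\ip g{A\gamma}\ge1/2$. Let $K$ be the bound in (T2) for $E^*$, and let $V$ have coordinates $K^{-1}\E(\gamma_ig)$. Then (2) holds, and the trace of $VA$ is at least $\kappa:=1/(2K)$. Statements (1) and (2) are unaffected when $A$ and $V$ are composed with orthogonal maps of $\R^n$. So the singular value decomposition lets us make $VA$ diagonal with non-negative, non-increasing entries, without decreasing its trace. Finally, (1) gives $\norm A\le\eps$ and (2) gives $\norm V\le\sqrt{\pi/2}$, so $\lambda_1\le2\eps$.
\end{proof}

We put $\lambda_i:=0$ for $i>n$.

The next proof has three parts. We first split each point of a unit ball, on each block of coordinates, into a part that takes few values and a part of bounded Euclidean length. A lift then represents the Gaussian vector $D\gamma$ as an average of points whose bounded parts almost cancel. By Maurey's empirical method, a few of these points suffice. So on some block $D\gamma$ is, with probability at least $1/2$, close to a small finite set, and this is impossible.

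\begin{prop}\label{prop:type}
Let $X$ have non-trivial type. Suppose that $(\varphi,H)$ is evenly $L$-good for every contraction $\varphi$ from $X$ to a finite-dimensional space and every finite-dimensional Hilbert space $H$. Then $X$ has type $2$.
\end{prop}

\begin{proof}
Suppose not. Let $X$ have type $p>1$ with constant $\tau$, and let $\kappa$ be as in Lemma~\ref{lem:gauss} for $E=X$. Put $K_1:=4K_0/\kappa$ and $\Lambda:=10L$. For an integer $q\ge1$, put
\[
\theta:=\frac{2+4K_1\sqrt{2q+1}}q,\qquad\delta:=\big(3\Lambda\tau2^{-q(1-1/p)}\big)^{1/2},\qquad M:=2^{4q+1}.
\]
Both $\theta$ and $\delta$ tend to $0$ as $q\to\infty$. Fix $q$ so that
\begin{equation}\label{eq:q}
\tfrac1{100}+\delta+4\theta+2^{12}\big(2\Lambda\sqrt\theta+\sqrt{2\Lambda\delta}+4K_1\delta\big)\le\tfrac12 .
\end{equation}
Next fix $j_0\ge2q$ so that every $d\ge2^{j_0}$ satisfies
\begin{equation}\label{eq:j0}
LM/\delta\le d/2,\qquad(2q+1)^{2^{2q}}\le2^d .
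\end{equation}
Lastly, fix $\eps>0$ with $2^{j_0+2}\eps\le\kappa/2$, $\eps\le\delta^2/3$ and $\eps+2ML\eps\le\delta$. Take $A,V,D$ from Lemma~\ref{lem:gauss}.

Give $Z:=V(X)\subseteq\R^n$ the quotient norm, and put $T:=\ball Z$. Then $V:X\to Z$ is a contraction, and $Z$ has type $p$ with constant $\tau$. Theorem~\ref{thm:MM} applies to $T$. Let $\rho_r:T\to N_r$ be Borel nearest point maps for the Euclidean distance.

\emph{Step 1: Splitting the points of $T$.}
Let $P_j$ be the projection onto the coordinates $2^j\le i<2^{j+1}$. Put $\mu_j:=\lambda_{2^{j+1}}$ and $J:=\{j\ge j_0:\mu_j>0\}$. Then
\[
\sum_{j\in J}2^j\mu_j\ge\frac12\sum_{i\ge2^{j_0+1}}\lambda_i\ge\frac\kappa4 .
\]
Let $(\beta_j)_{j\in J}$ be the probability vector proportional to $(2^j\mu_j)_{j\in J}$. For $j\in J$, $0\le k\le2q$ and $t\in T$, put
\[
\Pi_j:=\frac{P_j}{2^{j/2}\mu_j},\qquad a_{j,k}(t):=2^{-k/2}\,|\Pi_j(t-\rho_{j-k}t)| .
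\]
With $r=j-k$ we have $2^j\mu_ja_{j,k}(t)=2^{r/2}|P_j(t-\rho_rt)|$. For each $r$, at most $2q+1$ of the mutually orthogonal projections $P_j$ occur. Theorem~\ref{thm:MM} and the Cauchy-Schwarz Inequality therefore give
\begin{equation}\label{eq:a}
\sum_j\beta_ja_{j,0}(t)\le K_1,\qquad\sum_j\beta_j\sum_{k=0}^{2q}a_{j,k}(t)\le K_1\sqrt{2q+1}.
\end{equation}

For integers $q<l\le2q$, let $k_{j,l}(t)$ be the largest $k\in\{0,\dots,2q\}$ such that $a_{j,k}(t)\le2^{l-k}$. If there is none, let $k_{j,l}(t):=-1$. With $k=k_{j,l}(t)$, put
\[
c_{j,l}(t):=2^{l-k},\qquad b_{j,l}(t):=\begin{cases}\Pi_j(t-\rho_{j-k}t)&k\ge0,\\0&k=-1.\end{cases}
\]
Then $b_{j,l}(0)=0$ and
\begin{equation}\label{eq:b}
|b_{j,l}(t)|^2\le\min\{2^lc_{j,l}(t),\,2^{4q}\}.
\end{equation}
Either $k=2q$ and $c_{j,l}(t)=2^{l-2q}$, or else $k':=k+1$ satisfies $c_{j,l}(t)=2\cdot2^{l-k'}$ and $2^{l-k'}<a_{j,k'}(t)$. Summing a geometric series in $l$ for each $k'$, we obtain $\sum_lc_{j,l}(t)\le2+4\sum_ka_{j,k}(t)$. By \eqref{eq:a},
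\begin{equation}\label{eq:c}
\sum_{j,l}\frac{\beta_j}q\,c_{j,l}(t)\le\theta\qquad(t\in T).
\end{equation}

\emph{Step 2: The test map.}
Consider the positive semidefinite operators
\[
h_{j,l}(t):=b_{j,l}(t)\otimes b_{j,l}(t)+b_{j,l}(-t)\otimes b_{j,l}(-t)
\]
on the range of $P_j$. Their traces are at most $M$. So $s:=M^{-1}\big(\sqrt{\beta_j/q}\,h_{j,l}\big)_{j,l}$ is an even test map from $T$ into a Hilbert sum of spaces of Hilbert-Schmidt operators. Let $u=M^{-1}\big(\sqrt{\beta_j/q}\,u_{j,l}\big)_{j,l}$ be an $L$-lift of $s$, with $\varphi=V$. Each $u_{j,l}(x)$ is positive semidefinite, with trace at most $LM\norm x$.

Put $G:=A\gamma$ and $S_{j,l}:=\E u_{j,l}(G)$. The trace of $S_{j,l}$ is at most $LM$. Wherever $u\circ A$ is differentiable, its derivative has the form $SA$ with $\norm S\le L$. The Poincar\'e Inequality and Lemma~\ref{lem:gauss}(1) give
\begin{equation}\label{eq:var}
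\sum_{j,l}\frac{\beta_j}q\,\E\norm{u_{j,l}(G)-S_{j,l}}_\HS^2\le(ML\eps)^2 .
\end{equation}

\emph{Step 3: Sampling.}
The event $\Omega_0:=\{\norm G\le10\}$ has probability at least $99/100$. On it, $(D\gamma,u(G))$ lies in the compact set $\Lambda K_s$. So there are finitely supported probability measures $\nu_\gamma$ on $T$, chosen measurably in $\gamma$ from a finite list, such that on $\Omega_0$
\begin{equation}\label{eq:nu}
\Big\lVert D\gamma-\Lambda\int t\,d\nu_\gamma(t)\Big\rVert_Z\le\eps,\qquad\Big\lVert u_{j,l}(G)-\Lambda\int h_{j,l}\,d\nu_\gamma\Big\rVert_\HS\le\eps
\end{equation}
for all $j,l$. Off $\Omega_0$, let $\nu_\gamma$ be the point mass at $0$. Conditionally on $\gamma$, let $t_1,t_2,\dots$ be independent with law $\nu_\gamma$. Put
\[
r_l:=\mathbf 1_{\Omega_0}\Big(D\gamma-\Lambda2^{-l}\sum_{i=1}^{2^l}t_i\Big).
\]
Symmetrization and type $p$ give $\E\norm{r_l}_Z\le\eps+2\Lambda\tau2^{-l(1-1/p)}\le\delta^2$. Hence $\norm{r_l}_Z>\delta$ has probability at most $\delta$. Define $\hat t_l\in T$ to be $r_l/\delta$ if $\norm{r_l}_Z\le\delta$, and $0$ otherwise.

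Apply Markov's Inequality for the weights $\beta_j/q$ to \eqref{eq:c}, \eqref{eq:a} and \eqref{eq:var}. We find a single pair $(j,l)$ such that
\begin{equation}\label{eq:choice}
\E c_{j,l}(t_1)\le4\theta,\quad\E a_{j,0}(\hat t_l)\le4K_1,\quad\E\norm{u_{j,l}(G)-S_{j,l}}_\HS\le2ML\eps .
\end{equation}
Fix this pair. Write $d:=2^j$, $m:=2^l$, $b:=b_{j,l}$ and $k_i:=k_{j,l}(t_i)$.

\emph{Step 4: The bounded parts almost cancel.}
Within the range of $P_j$, let $P$ be the orthogonal projection onto the span of the eigenvectors of $S_{j,l}$ with eigenvalue at most $\delta$. By the trace bound and \eqref{eq:j0}, its rank $d'$ is at least $d/2$. Put $\bar b:=\int b\,d\nu_\gamma$. Then $\bar b=0$ off $\Omega_0$, and $\bar b\otimes\bar b\le\int h_{j,l}\,d\nu_\gamma$ by Jensen's Inequality. Testing against unit vectors in the range of $P$ and using \eqref{eq:nu}, we get
\[
\Lambda|P\bar b|^2\le\delta+\eps+\norm{u_{j,l}(G)-S_{j,l}}_\HS .
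\]
So $\E|\Lambda P\bar b|\le\sqrt{2\Lambda\delta}$. By conditional independence, \eqref{eq:b} and \eqref{eq:choice},
\[
\E\Big|\frac1m\sum_{i=1}^mb(t_i)-\bar b\Big|^2\le\frac1m\E|b(t_1)|^2\le4\theta .
\]
Therefore the vector
\[
\zeta:=\frac\Lambda m\sum_{i=1}^mb(t_i)+\delta\,\Pi_j(\hat t_l-\rho_j\hat t_l)
\]
satisfies $\E|P\zeta|\le2\Lambda\sqrt\theta+\sqrt{2\Lambda\delta}+4K_1\delta$.

\emph{Step 5: Counting.}
We have $\E\sum_{i\le m}2^{-k_i}=\E c_{j,l}(t_1)\le4\theta$. By \eqref{eq:q}, with probability at least $1/2$ the event $\Omega_0$ occurs and
\[
\norm{r_l}_Z\le\delta,\qquad\sum_{i=1}^m2^{-k_i}\le1,\qquad|P\zeta|\le2^{-12}.
\]
In that case no $k_i$ equals $-1$, and
\[
\Pi_jD\gamma-\zeta=\Pi_j\Big(\frac\Lambda m\sum_{i=1}^m\rho_{j-k_i}t_i+\delta\rho_j\hat t_l\Big).
\]
There are at most $(2q+1)^m\le2^d$ possibilities for $(k_i)$. For each of them there are at most $\prod_i2^{2^{j-k_i}}\le2^d$ possibilities for $(\rho_{j-k_i}t_i)$. There are at most $2^d$ possibilities for $\rho_j\hat t_l$. Thus, with probability at least $1/2$, the vector $P\Pi_jD\gamma$ lies in one of $2^{3d}$ fixed balls of radius $2^{-12}$.

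On the other hand, $\lambda_i\ge\mu_j$ throughout the block. So $P\Pi_jD\gamma$ is Gaussian, with covariance at least $d^{-1}$ times the identity of the $d'$-dimensional range of $P$. Its density is at most $(d/2\pi)^{d'/2}$, and the unit ball of $\R^{d'}$ has volume at most $(2\pi e/d')^{d'/2}$. Each of the balls therefore has probability at most
\[
(2^{-24}ed/d')^{d'/2}\le(2^{-21})^{d/4}\le2^{-5d}.
\]
It follows that $1/2\le2^{-2d}$, which is absurd.
\end{proof}

The argument for $X^*$ is shorter. Its first step is a variant of the low $M^*$-estimate of Milman, Pajor and Tomczak-Jaegermann (see \cite{P89}).

\begin{prop}\label{prop:cotype}
Let $X$ have non-trivial type and let $F_0\subseteq X$ be finite. Suppose that $(\mathrm{id}_H,W^*)$ is evenly $L$-good for every finite-dimensional Hilbert space $H$ and every finite-dimensional $W\subseteq F_0^\perp$. Then $X^*$ has type $2$.
\end{prop}

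\begin{proof}
Suppose not. Then $F_0^\perp$ does not have type $2$ either. Apply Lemma~\ref{lem:gauss} with $E=X^*$, $E_0=F_0^\perp$ and $\eps\le\kappa/4$. Put $W:=A(\R^n)$, $T:=V(\ball{X^*})$ and $I:=\{j:\lambda_{2j}>0\}$. Then $\sum_{j\in I}\lambda_{2j}\ge(\kappa-\lambda_1)/2\ge\kappa/4$. Let $(\beta_j)_{j\in I}$ be the probability vector proportional to $(\lambda_{2j})_{j\in I}$.

Let $g_j$ $(j\in I)$ be independent standard Gaussian vectors in the planes spanned by $e_{2j-1}$ and $e_{2j}$. Let $t^{(j)}$ be the component of $t\in\R^n$ in the $j$-th plane. By symmetrization with random signs $\sigma_j$ and the contraction principle \cite[Theorem~4.12 and its proof]{LedT},
\begin{align*}
\E\sup_{t\in T}\sum_j\Big(\sqrt{2/\pi}\,|t^{(j)}|-|\ip{g_j}t|\Big)&\le2\,\E\sup_{t\in T}\sum_j\sigma_j|\ip{g_j}t|\\
&\le2\,\E\sup_{t\in T}\sum_j\sigma_j\ip{g_j}t\le2 .
\end{align*}
Fix $(g_j)$ for which the supremum on the left is at most $2$. Choose a unit vector $\theta_j$ in the $j$-th plane with $\ip{g_j}{D\theta_j}=0$, and put $f_j:=A\theta_j$. For $f=\sum_ja_jf_j$, the vector $Vf=\sum_ja_jD\theta_j$ is orthogonal to every $g_j$. Hence $\sum_j\lambda_{2j}|a_j|\le3\norm f$, and so
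\begin{equation}\label{eq:lower}
\sum_j\beta_j|a_j|\le K_2\Big\lVert\sum_ja_jf_j\Big\rVert,\qquad K_2:=12/\kappa .
\end{equation}

Let $H$ be $\R^I$ with inner product $\ip\xi z_H=\sum_j\beta_j\xi_jz_j$, and let $0<a\le1$. By \eqref{eq:lower} and the Hahn-Banach Theorem, there is an even test map $s:\ball H\to\ball{W^*}$ such that
\[
K_2a^{-1}\ip{s(z)}{f_j}=\beta_j\min\{|z_j|,a^{-1}\}\qquad(j\in I).
\]
Let $u:H\to W^*$ be an $L$-lift of $s$, and put $v_j:=K_2a^{-1}\ip u{f_j}$. For $z\in\ball H$ and $\xi\in[0,1]^I$ we have
\[
\sum_j\beta_j\min\{|z_j|,a^{-1}\}\le1,\qquad\ip\xi z_H\le\sum_j\xi_j\beta_j\min\{|z_j|,a^{-1}\}+a .
\]
The second inequality holds because $|z_j|\le\min\{|z_j|,a^{-1}\}+az_j^2$. Both inequalities are affine in $(z,s(z))$, so they pass to $K_s$. Applying them to $(\xi,u(\xi))\in L\norm\xi_HK_s$ gives
\begin{equation}\label{eq:two}
\sum_jv_j(\xi)\le L\norm\xi_H,\qquad\norm\xi_H^2\le\sum_j\xi_jv_j(\xi)+aL\norm\xi_H .
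\end{equation}
At a point where $u$ is differentiable, let $S:W\to H$ be the adjoint of its derivative. The $j$-th coordinate vector of $H$ has norm $\sqrt{\beta_j}$, and the $\theta_j$ are orthonormal. Therefore
\begin{equation}\label{eq:div}
\sum_j|\partial_jv_j|\le\frac{K_2}a\sum_j\sqrt{\beta_j}\,\norm{SA\theta_j}_H\le\frac{K_2}a\norm{SA}_\HS\le\frac{K_2L\eps}a .
\end{equation}

Now let the $\xi_j$ be independent with density $at^{a-1}$ on $[0,1]$. Their mean is $\bar\xi:=a/(a+1)\le a$, and $\varrho^2:=\E\norm\xi_H^2=a/(a+2)$. Integration by parts gives
\[
\E(\xi_j-\bar\xi)v_j(\xi)=\E\,\frac{\xi_j(1-\xi_j)}{a+1}\,\partial_jv_j(\xi).
\]
Together with \eqref{eq:two} and \eqref{eq:div}, this yields $\varrho^2\le K_2L\eps/a+2aL\varrho$. Choose $a$, depending only on $L$, so that $2aL\le\varrho/2$. This is possible because $\varrho\ge\sqrt{a/3}$. Then $a^2\le6K_2L\eps$, which is false for small $\eps$.
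\end{proof}

\section{Spaces of trivial type}\label{sec:trivial}

For spaces of trivial type, Corollary~\ref{cor:good}(3) allows $\ell^1_N$ as a target. The linearization by an invariant mean used below is due to Lindenstrauss and Pe\l czy\'nski (see \cite[Chapter~7]{BL}).

\begin{prop}\label{prop:trivial}
Let $X$ be a Banach space and $L\ge1$. Let $\varphi$ range over the contractions from $X$ to finite-dimensional spaces.
\begin{enumerate}
\item If every pair $(\varphi,\ell^1_N)$ is $L$-good, then $X^*$ is injective.
\item If every pair $(\varphi,\ell^1_N)$ is evenly $L$-good, then there is a $K$ such that
\begin{equation}\label{eq:GT}
\sum_k|Tx_k|\le K\norm T\max_\pm\Big\lVert\sum_k\pm x_k\Big\rVert
\end{equation}
for every operator $T$ from $X$ to a Hilbert space and every finite family $(x_k)$ in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1). Let $U\subseteq X^*$ be finite-dimensional. Choose $Q:\ell^1_N\to U^*$ with $\norm Q\le2$ and $Q(\ball{\ell^1_N})\supseteq\ball{U^*}$, and choose a test map $s$ with $Qs(z)=z$. An $L$-lift $u$ of $s$ satisfies $Qu=\varphi_U$. Fix an invariant mean on the abelian group $X$, and let $Sx$ be the mean of the bounded function $y\mapsto u(x+y)-u(y)$. Then $S$ is additive and $\norm{Sx}\le L\norm x$, so $S$ is linear. Also $QS=\varphi_U$.

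Thus the inclusion $U\to X^*$ factors as $S^*Q^*$ through $\ell^\infty_N$. If $E\supseteq X^*$ is a Banach space, extending $Q^*$ to $E$ gives an operator $E\to X^*$ of norm at most $2L$ that is the identity on $U$. A pointwise weak$^*$ cluster point of these operators, as $U$ increases, projects $E$ onto $X^*$.

We prove (2). We may assume that $T:X\to\ell^2_n$ is a contraction and that $\max_\pm\norm{\sum_k\pm x_k}\le1$. Choose unit vectors $w_1,\dots,w_N\in\ell^2_n$ so that every $z$ in the unit ball can be written as $z=2\sum_ia_i(z)w_i$ with $\sum_i|a_i(z)|\le1$. We may take the functions $a_i$ to be odd. Let $u=(u_i)$ be an $L$-lift of the even test map $(|a_i|)_i$, with $\varphi=T$. Then
\begin{equation}\label{eq:zonoid}
\ip\theta{Tx}\le2\sum_iu_i(x)|\ip\theta{w_i}|,\qquad\sum_iu_i(x)\le L\norm x\qquad(\theta\in\R^n,\ x\in X).
\end{equation}
Choose unit vectors $y_k$ with $\ip{y_k}{Tx_k}=|Tx_k|$, and put $x(\gamma):=\sum_k\sin\ip\gamma{y_k}\,x_k\in\ball X$. Then $\E\ip\gamma{Tx(\gamma)}=e^{-1/2}\sum_k|Tx_k|$. By \eqref{eq:zonoid}, it suffices to show that
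\begin{equation}\label{eq:stein}
\E\sum_iu_i(x(\gamma))\Big(|\ip\gamma{w_i}|-\sqrt{2/\pi}\Big)\le K_GL
\end{equation}
for every $L$-Lipschitz map $u$ from the span of the $x_k$ to $\ell^1_N$. By convolution we may assume that $u$ is smooth.

The function $\chi(t):=e^{t^2/2}\int_t^\infty(|r|-\sqrt{2/\pi})e^{-r^2/2}\,dr$ is odd, takes values in $[0,1]$ for $t\ge0$, and solves Stein's equation $t\chi(t)-\chi'(t)=|t|-\sqrt{2/\pi}$. By Gaussian integration by parts, the left side of \eqref{eq:stein} equals $\E\sum_{i,k}m_{ik}\ip{w_i}{y_k}$, where
\[
m_{ik}:=\chi(\ip\gamma{w_i})\,\cos\ip\gamma{y_k}\,\big(u'(x(\gamma))x_k\big)_i .
\]
The matrix $(m_{ik})$ has norm at most $L$ from $\ell^\infty$ to $\ell^1$. So \eqref{eq:stein} follows from Grothendieck's Inequality.
\end{proof}

\section{Lipschitz Klee-And\^o Theorems}\label{sec:main}

It remains to assemble the results of the previous four sections.

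\begin{thm}[Lipschitz Klee-And\^o Theorem]\label{thm:main}
For a separable infinite-dimensional Banach space $X$, the following are equivalent:
\begin{enumerate}
\item For all $m$ and $\alpha$ there is an $L$ such that every $\alpha$-conormal $m$-tuple of closed cones in $X$ has an $L$-Lipschitz decomposition.
\item For all $m$ and $\alpha$ there is an $L$ such that every $\alpha$-coadditive $m$-tuple of closed cones in $X$ has an $L$-Lipschitz upper bound map.
\item Every closed convex process $X\tocorr X$ has a Lipschitz selection.
\item Every pair of closed cones in $X\oplus X$ with sum $X\oplus X$ has a Lipschitz decomposition.
\item $X$ is isomorphic to $\ell^1$ or to $\ell^2$.
\end{enumerate}
It suffices to assume \textup{(1)} or \textup{(2)} for $m=2$, and under \textup{(5)} all the maps can be taken positively homogeneous. Without separability, each of \textup{(1)--(4)} implies that $X$ is isomorphic to a Hilbert space or that $X^*$ is injective.
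\end{thm}

\begin{proof}
Assume (5), so that $X^m$ is isomorphic to $X$. Decompositions and upper bound maps are the selections of the closed convex processes
\[
x\mapsto\Big\{c\in C_1\times\dots\times C_m:\sum_ic_i=x\Big\}\qquad\text{and}\qquad\xi\mapsto\bigcap_i(\xi_i+C_i).
\]
So (1)--(4) follow from Proposition~\ref{prop:positive}.

Statement (1) for $m=2$ is (Pair), and (3) is (Proc). If $(C_1,C_2)$ is $\alpha$-conormal, then $(C_1,-C_2)$ is $(1+2\alpha)$-coadditive. An upper bound map $\upsilon$ for the latter pair gives the decomposition $x=\upsilon(0,x)+(x-\upsilon(0,x))$. So (2) for $m=2$ implies (Pair). Applying (4) to the graph of a process and to $\{0\}\oplus X$ shows that (4) implies (Proc).

Now assume (Pair) or (Proc). If $X$ has non-trivial type, then Corollary~\ref{cor:good} and Propositions~\ref{prop:type} and~\ref{prop:cotype} show that $X$ and $X^*$ have type $2$. So $X$ is isomorphic to a Hilbert space. If $X$ has trivial type, then $X^*$ is injective by Corollary~\ref{cor:good} and Proposition~\ref{prop:trivial}. Separability has not been used for this.

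In the second case $X^*$ contains $\ell^\infty$ \cite{Ros}. By a theorem of Bessaga and Pe\l czy\'nski \cite[I, Proposition~2.e.8]{LT}, we can write $X=X_1\oplus X_2$ with $X_2$ isomorphic to $\ell^1$. As $X$ is separable, there is a surjective operator $Q:X_2\to X_1$.

We claim that $Q$ has a Lipschitz right inverse. Under (Proc), take a Lipschitz selection of $x_1+x_2\mapsto Q^{-1}(x_1)$. Under (Pair), take a Lipschitz decomposition for the conormal pair $C_1=\{Qy+y:y\in X_2\}$, $C_2=X_2$, and send $x\in X_1$ to the $X_2$-component of $\delta_1(x)$. This proves the claim.

A surjective operator onto a separable Banach space that has a Lipschitz right inverse has a bounded linear one \cite[Corollary~3.2]{GK}. Hence $X_1$, and with it $X$, is isomorphic to a complemented subspace of $\ell^1$. By Pe\l czy\'nski's Theorem \cite[I, Theorem~2.a.3]{LT}, $X$ is isomorphic to $\ell^1$.
\end{proof}

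\begin{thm}[Lipschitz Klee-And\^o Theorem for one cone]\label{thm:order}
Let $X$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item If $X$ has non-trivial type, then $X$ satisfies \textup{(Ord)} if and only if it is isomorphic to a Hilbert space.
\item If $X$ has trivial type and satisfies \textup{(Ord)}, then every operator from $X$ to a Hilbert space is absolutely summing.
\item If $X$ is isomorphic to a separable Banach lattice, then $X$ satisfies \textup{(Ord)} if and only if it is isomorphic to $\ell^1$ or to $\ell^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Property (Ord) is invariant under isomorphism. It holds in $\ell^1$ and in Hilbert spaces by Proposition~\ref{prop:positive}. So (1) and (2) follow from Corollary~\ref{cor:good}, Propositions~\ref{prop:type}, \ref{prop:cotype} and~\ref{prop:trivial}, and Kwapie\'n's Theorem.

For (3) it remains to consider a separable Banach lattice $X$ that satisfies (Ord) and \eqref{eq:GT}. We argue as Lindenstrauss and Pe\l czy\'nski \cite{LP} do for unconditional bases. Given finitely many disjoint non-zero $x_k\ge0$, choose disjoint positive functionals $f_k$ of norm one with $f_k(x_k)=\norm{x_k}$ (see \cite[Section~1.4]{MN}). Applying \eqref{eq:GT} to $T=(\mu_kf_k)_k$ with $|\mu|\le1$ shows that $X$ has a lower $2$-estimate with constant $K$. Then $X^*$ has an upper $2$-estimate with constant $K$ \cite[II, Proposition~1.f.5]{LT}, so $T=(f_k)_k$ has norm at most $K$. Now \eqref{eq:GT} gives $\sum_k\norm{x_k}\le K^2\norm{\sum_kx_k}$. Hence $X$ is isomorphic to an $L^1(\mu)$-space \cite[II, Theorem~1.b.12]{LT}, and so to $\ell^1$ or to $L^1[0,1]$.

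We exclude $L^1[0,1]$, which is isomorphic to $L^1[0,1]\oplus\ell^1$. Let $(g_j)$ be dense in the unit ball of $L^1[0,1]$, and put
\[
C:=\Big\{\Big(\sum_ja_jg_j,\,w\Big):w\in\ell^1,\ |a_j|\le w_j\text{ for all }j\Big\}.
\]
This cone is proper and generating. It is closed because order intervals in $\ell^1$ are compact. Given a Lipschitz decomposition, add the $\ell^1$-components of $(x,0)^+$ and $(x,0)^-$. We obtain a Lipschitz map $w:L^1[0,1]\to\ell^1$ with
\[
\Big|\int fx\Big|\le\sum_jw_j(x)\Big|\int fg_j\Big|\qquad(f\in L^\infty[0,1]).
\]
The curve $t\mapsto w(\mathbf 1_{[0,t]})$ is Lipschitz in $\ell^1$, so the variations of its coordinates are summable. It is therefore dominated by some $\bar w\in\ell^1$. For a dyadic interval $I$, let $f$ be the $\pm1$-valued Haar function $h_I$, and let $t$ be the midpoint of $I$. Summing over all $I$ of length $2^{-n}$ gives
\[
\frac12\le\sum_j\bar w_j\sum_{|I|=2^{-n}}\Big|\int h_Ig_j\Big| .
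\]
The inner sums are at most $1$ and tend to $0$ as $n\to\infty$. By dominated convergence this is a contradiction.
\end{proof}

In particular, every space that fails (Ord) gives rise to an ordered space as in \cite[Conjecture~1.6]{M1}. This applies, for instance, to every superreflexive space not isomorphic to a Hilbert space.

\begin{cor}\label{cor:conj}
If $X$ fails \textup{(Ord)}, then some $\ell^2$-sum of isomorphic copies of $X$ contains a closed proper generating cone with no Lipschitz decomposition.
\end{cor}

\begin{proof}
Choose closed proper $\alpha_k$-generating cones $C_k\subseteq X$ with no $k\alpha_k$-Lipschitz decomposition. Let $X_k$ be $X$ with the norm
\[
\norm x_k:=\inf\{\norm a+\norm b:x=a-b,\ a,b\in C_k\}.
\]
Then $\norm\cdot\le\norm\cdot_k\le\alpha_k\norm\cdot$, and the two norms agree on $C_k$. So $C_k$ is $2$-generating in $X_k$. The coordinatewise cone in the $\ell^2$-sum of the $X_k$ is therefore closed, proper and generating. An $L$-Lipschitz decomposition for it would induce an $L\alpha_k$-Lipschitz decomposition for $C_k$ in $X$, which is impossible for $k\ge L$.
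\end{proof}

\end{document}
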